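\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Predicting the multi-parametric dynamics of a forced Duffing oscillator from a single periodic response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A driven oscillator passes through period doublings and into chaos as its forcing changes. Data-driven models of these transitions are usually trained on several responses, on transients, or on chaotic motion. We prove that for the damped, harmonically forced Duffing oscillator one response is always enough, even an arbitrarily short piece of a steady period-1 cycle. The reason is a uniqueness theorem: no nonzero entire function of position, velocity and force vanishes along any solution. Its proof uses the logarithmic branching of solutions in complex time. It follows that a leaky reservoir computer of unrestricted size, with a suitable ridge penalty, converges to the true vector field as the sampling step and the measurement error tend to zero. In this limit it recovers the hyperbolic cycles, nondegenerate bifurcation curves and horseshoes at all forcing amplitudes and frequencies. We also show that uniqueness fails for real-analytic models, and that no method attains a power-law error rate uniformly over the infinite-dimensional model class.
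\begin{description}
\item[Key words] bifurcations, reservoir computing, single-sample learning, identifiability, complex singularities.
\end{description}
\end{abstract}

\maketitle

\section{Introduction}

Many mechanical and physical systems can be measured at only a few operating points, although their behavior is needed over a whole range of loads. A forecasting model must then predict bifurcations that are absent from its training data. Such predictions can be justified only if the data determine the dynamics within the class of models being fitted.

Reservoir computing (RC) \cite{jaeger,gauthier} has been successful at this task. Kong et al.\ \cite{kong} built digital twins of externally driven systems. Yadav, Chauhan, Shrimali and Stender \cite{yadav} showed numerically that two time series of a forced Duffing oscillator, transients included, suffice to reproduce its bifurcation diagram in the forcing amplitude. Four series sufficed for a region of the amplitude--frequency plane. With one series, their errors were small for chaotic data and large for periodic data. More recent studies predict unseen attractors \cite{norton}, combine readouts trained at several parameter values \cite{chen,oishi}, or infer the response curves of weakly nonlinear oscillators from one record \cite{ma}. Their evidence for extrapolation is mainly numerical. The training theorem of Hart, Hook and Dawes \cite{hart} controls the error with respect to the invariant measure of the data, and so does not reach other forcings.

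Rigorous results on extrapolation come from identifiability theory. One trajectory identifies a model exactly when no nonzero difference of two admissible models vanishes on it \cite{scholl}. For a finite dictionary, Boull\'e et al.\ \cite{boulle} proved that either almost every input identifies the system or none does. This does not decide the case of a prescribed harmonic input. For infinite-dimensional classes, Shumaylov et al.\ \cite{shumaylov} showed that continuous models require a dense trajectory. For real-analytic models they showed that a chaotic attractor of large enough dimension suffices, as do some spiraling transients. A steady periodic orbit, the easiest response to measure, meets none of these conditions.

In this paper we show that a periodic orbit nevertheless identifies the forced Duffing oscillator among all entire vector fields. The result holds for every solution and every harmonic training force, with no genericity assumption. We use it to prove convergence of a reservoir computer that is given neither the form nor the degree of the nonlinearity. The two or four selected samples of Ref.~\cite{yadav} are thus replaced by one arbitrary sample, and the prediction holds at every amplitude and frequency. All results are analytical, and we report no simulations.

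\section{Results}

We consider the oscillator
\begin{equation}\label{duffing}
\dot q=p,\qquad \dot p=-cp-kq-\beta q^3+F(t),
\end{equation}
with $F(t)=f\cos(\omega t+\phi)$ and forcing period $T=2\pi/\omega$. We assume $c,\beta,f,\omega>0$ and $k\in\R$. Reference~\cite{yadav} uses $(c,k,\beta)=(0.32,-1,1)$. Its displayed equation has the velocity in the cubic term, but its text identifies that term as a stiffness, and we follow the text.

Write $x=(q,p)$, $z=(q,p,F)$ and $\dot x=V(z)$. A \emph{sample} is the restriction of one solution to an interval $[0,\tau]$, where $\tau>0$ is arbitrary.

\subsection{One response determines the oscillator}

\begin{theorem}\label{unique}
Let $G(q,p,t)$ be entire on $\C^3$ and $T$-periodic in $t$. If $G$ vanishes along a sample, then $G\equiv0$. In particular, an entire function of $z$ that vanishes along a sample is zero, and $V$ is the only entire vector field in $z$ that is compatible with the sample.
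\end{theorem}

No growth condition is imposed on $G$. The theorem also holds with a quadratic stiffness and a constant load.

The mechanism is as follows. An entire function that vanishes on a sample also vanishes on its analytic continuation to complex time. Every solution has a logarithmic branch point there, and each turn around it adds a fixed amount to the energy. This produces infinitely many sheets, whose amplitudes grow and become ever more closely spaced. Damping carries these sheets back to a bounded region, where they accumulate and force the function to vanish. The proof is in Secs.~\ref{singular}--\ref{finish}.

Damping, nonlinearity and forcing are all needed. For $c=0$ and $k<\omega^2/9$, the classical subharmonic $q=A\cos(\omega t/3)$ solves Eq.~\eqref{duffing} when $A^2=4(\omega^2/9-k)/(3\beta)$, $f=\beta A^3/4$ and $\phi=0$. It lies on an ellipse in the $(q,p)$ plane. So does the steady response for $\beta=0$, and for $f=0$ there are equilibria.

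\emph{Can a reservoir computer extract this information from sampled, inexact data?}

\subsection{Reservoir computer trained on a single sample}

Let $\Delta t=\tau/n$. The measurements $\tilde z_j=(\tilde x_j,\tilde F_j)$ satisfy $|\tilde z_j-z(j\Delta t)|\le\varepsilon$, and the errors are otherwise arbitrary. We use the leaky update of Ref.~\cite{yadav}, with the leak as the only memory:
\begin{equation}\label{update}
r_{j+1}=(1-\alpha)r_j+\alpha\,\psi(\tilde z_j),\qquad r_0=0 .
\end{equation}
Here $\alpha=\gamma\Delta t$ with $\gamma>0$ fixed. The vector $\psi$ consists of $N$ node functions, real on real arguments and holomorphic on the complex ball $|z|<R$. They have finite norm
\[
\|g\|_R^2=\pi^{-3}\int_{|z|<R}|g(z)|^2e^{-|z|^2}\,d\mathrm{vol}(z).
\]
For $R=\infty$ this is the Bargmann--Fock norm \cite{bargmann}, which we denote by $\|g\|_{\mathcal F}$. The readout $W\in\R^{2\times N}$ minimizes
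\begin{equation}\label{loss}
\frac1n\sum_{j=1}^n\big|Wr_j-\tilde x_j+(1-\alpha)^j\tilde x_0\big|^2+\eta\|W\psi\|_R^2 .
\end{equation}
The term in $\tilde x_0$ replaces the usual washout. The penalty is a quadratic form in $W$, so training is a linear ridge regression.

In closed loop, the output $\hat x_j=Wr_j$ replaces the measured state and any force may be applied. Equation~\eqref{update} then gives
\[
\hat x_{j+1}=\hat x_j+\Delta t\,\hat V(\hat x_j,F_j),\qquad \hat V=\gamma(W\psi-x).
\]
The ideal value of $W\psi$ is therefore $g_*=x+V/\gamma$. Let $\varepsilon_0=\min_W\|W\psi-g_*\|_R$ be the approximation error of the nodes.

\begin{theorem}\label{learn}
Fix any sample. Consider a sequence of trained reservoirs with $\eta\to0$, with $R\to\infty$ or $R=\infty$, and with
\[
\Delta t+\varepsilon+\varepsilon_0=O(\sqrt\eta\,).
\]
Then $\hat V\to V$ with all derivatives, uniformly on every compact subset of $\R^3$. The number $N$ of nodes is unrestricted.
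\end{theorem}

Two choices of nodes meet the requirement on $\varepsilon_0$.

\textbf{Polynomial nodes.} Take all monomials $z^I/\sqrt{I!}$ up to some degree of at least three, as in next-generation RC \cite{gauthier}, and $R=\infty$. Then $\varepsilon_0=0$ and the penalty is the ordinary $\eta\sum W_{il}^2$. The degree may grow arbitrarily fast, so $N$ may far exceed $n$.

\textbf{Random tanh nodes.} Take nodes $\tanh(w_1\cdot z+w_0)$ with independent weights, uniform in $|w_1|\le1/R$ and $|w_0|\le1$. For each $R$, almost surely $\varepsilon_0\to0$ as $N\to\infty$.

Velocities need not be measured. Finite differences of positions are admissible when the position error is $o(\Delta t)$.

\subsection{Learning bifurcations in amplitude and frequency}

Let $\Pi$ and $\hat\Pi$ be the maps over one forcing period of $\dot x=V$ and $\dot x=\hat V$. In the following statement $f$ and $\omega$ are test values, unrelated to the training force.

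\begin{corollary}\label{bif}
Under the hypotheses of Theorem~\ref{learn}:

(a) $\hat\Pi\to\Pi$ with all derivatives, uniformly on compact sets of $(x,f,\omega)$ with $\omega>0$. Responses to any continuous force converge on bounded time intervals.

(b) Each hyperbolic cycle, each horseshoe, and each compact arc of nondegenerate, transversally unfolded folds or period doublings in the $(f,\omega)$ plane is eventually present in the model. Its type is preserved and its location converges.

(c) Conversely, for fixed $l$, every finite limit of fixed points of $\hat\Pi^l$ with a multiplier $\pm1$, taken at convergent parameters with $\omega>0$, is such a point of $\Pi^l$.
\end{corollary}

The same conclusions hold for the discrete closed loop, run with a step $T/n'$ and $n'\to\infty$. A model trained on part of one period-1 cycle thus acquires any given finite portion of a nondegenerate doubling cascade, and any given chaotic horseshoe.

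\subsection{Limits on the model class and the data}

The class of entire models cannot be enlarged to real-analytic ones. Its infinite dimension also has a cost in precision.

\begin{proposition}\label{limits}
(a) For any finite set of periodic responses, some nonzero real-analytic function of $z\in\R^3$ vanishes on all of them.

(b) For any sample and all small $\varepsilon$ there is a real polynomial $G$ with $\|G\|_{\mathcal F}=1$ and the following properties. The system with $G(z)$ added to $\dot p$ reproduces the sample within $\varepsilon$, while
\[
\max_{[-1,1]^3}|G|\ge\exp\!\Big[-C\big(\log\tfrac1\varepsilon\big)^{1/3}\log\log\tfrac1\varepsilon\Big].
\]

(c) For polynomial nodes of fixed degree and $\eta=(\Delta t+\varepsilon)^2$, the error of $\hat V$ on compact sets is $O(\Delta t+\varepsilon)$.
\end{proposition}

By (b), no method has a worst-case error bounded by a positive power of $\varepsilon$ over the unit Fock ball around $V$. This applies to periodic and chaotic samples alike. The proof is in the Appendix.

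\section{Discussion and Outlook}

One sample is the smallest possible training set, and for this oscillator it is always sufficient. It need not contain a transient, a bifurcation or chaos. Theorem~\ref{unique} goes beyond the finite dictionaries and generic inputs of Ref.~\cite{boulle}. It is consistent with Ref.~\cite{shumaylov}, since periodic data fail for real-analytic models and succeed for entire ones.

The proof builds on classical singularity analysis. Fournier, Levine and Tabor \cite{fournier} described the logarithmic singularities of the Duffing equation and their clustering, and convergence of the associated psi-series was studied in Ref.~\cite{melkonian}. Lemma~\ref{labels} is a uniform version of this local theory, in coordinates of the kind used in Refs.~\cite{filipuk,kecker}. The idea that dense branching obstructs first integrals is due to Kruskal \cite{kruskal}. Residue sums were used to exclude elliptic solutions by Hone \cite{hone}. Our contribution is the combination of branching with damping, which excludes an entire relation along every individual solution, and its consequence for learning.

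Several limitations remain. Theorem~\ref{learn} is asymptotic, and we do not estimate the precision needed in practice. It therefore does not conflict with the poor results for single periodic samples in Ref.~\cite{yadav}. It covers neither a nonzero recurrent matrix nor the ordinary ridge penalty with tanh nodes. Chaotic attractors need not be structurally stable, so Corollary~\ref{bif} makes no claim about their exact form. Natural next steps are an error bound to set against Proposition~\ref{limits}(b) and an extension to coupled oscillators.

\section{Methods}

\subsection{Convergence of the reservoir}\label{conv}

We first deduce Theorem~\ref{learn} from Theorem~\ref{unique}. The mean-value inequality on a unit ball gives
\begin{equation}\label{point}
|g(z)|\le Ce^{(|z|+1)^2/2}\|g\|_R\qquad(|z|<R-1).
\end{equation}
Cauchy's estimates give corresponding bounds for derivatives. Define
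\[
(\mathcal Kg)(t)=\gamma\int_0^te^{-\gamma(t-s)}g(z(s))\,ds .
\]
Unrolling Eq.~\eqref{update} expresses $Wr_j$ as a Riemann sum, so
\[
Wr_j=\mathcal K(W\psi)(j\Delta t)+O\big((\Delta t+\varepsilon)\|W\psi\|_R\big).
\]
Since $\dot x+\gamma x=\gamma g_*$, we have $\mathcal Kg_*=x(t)-e^{-\gamma t}x(0)$. This equals the regression target up to $O(\Delta t+\varepsilon)$.

Evaluating the loss \eqref{loss} at the best approximation of $g_*$ shows that its minimum is $O((\Delta t+\varepsilon+\varepsilon_0)^2+\eta)=O(\eta)$. The trained function $\hat g=W\psi$ therefore satisfies
\begin{equation}\label{apriori}
\|\hat g\|_R=O(1),\qquad \|\mathcal K(\hat g-g_*)\|_{L^2(0,\tau)}=O(\sqrt\eta\,).
\end{equation}
By Eq.~\eqref{point} and Montel's theorem, every subsequence has a further subsequence converging locally uniformly on $\C^3$ to an entire $g$. This limit has $\mathcal K(g-g_*)=0$. Differentiation gives $g=g_*$ along the sample, and Theorem~\ref{unique} gives $g\equiv g_*$. Hence the whole sequence converges, with all derivatives. This proves Theorem~\ref{learn}.

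For the two examples, note first that the normalized monomials are orthonormal in the Fock norm. The tanh nodes are holomorphic on the closed ball, because $|\im(w_1\cdot z)|\le1<\pi/2$. Their weights are almost surely dense in the allowed set. The closed span of the nodes then contains their $w_1$-derivatives at $w_1=0$, namely $z^I\tanh^{(|I|)}(w_0)$, and so contains all polynomials.

For Corollary~\ref{bif}, solutions of Eq.~\eqref{duffing} exist for all positive times because $c,\beta>0$. Gronwall's inequality for the equation and its variational equations gives (a), and likewise convergence of the Euler scheme. Part (b) follows from the persistence of these objects under small smooth perturbations \cite{kuznetsov,katok}. Part (c) follows by passing to the limit in the fixed-point and multiplier equations.

\subsection{Singular solutions in complex time}\label{singular}

From now on all variables are complex. Put $q=\rho y$ with $\rho^2=-2/\beta$, and $v=\dot y$. Then
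\begin{equation}\label{normal}
\ddot y+c\dot y+ky=2y^3+b(t),
\end{equation}
where $b=b_0+b_+e^{i\omega t}+b_-e^{-i\omega t}$ and $b_\pm\ne0$. For Eq.~\eqref{duffing} we have $b_0=0$. Allowing $b_0\neq0$ covers a constant load and, after a shift of $q$, a quadratic stiffness.

Let $\ell(t)=e^{\omega|\im t|/3}$. On the unit disc about $t$, each derivative of $b$ is $O(\ell(t)^3)$. For a scale $\lambda=1/\mu$, the substitution $t=t_0+\mu s$, $y=\lambda Y$, $v=\lambda^2P$ gives
\begin{equation}\label{scaled}
Y''+\mu cY'+\mu^2kY=2Y^3+\mu^3b(t_0+\mu s).
\end{equation}

Near $y=\infty$ we use coordinates $u=1/y$ and $h$, defined by
\begin{gather*}
v=-y^2-\tfrac c3y+a_0+a(t)u+hu^2,\\
a_0=\tfrac k2-\tfrac{c^2}9,\qquad a=\tfrac{2c}3a_0-b .
\end{gather*}
Substitution in Eq.~\eqref{normal} gives $\dot u=D$ and $\dot h=\kappa(t)/u+B$, where
\begin{align*}
D&=1+\tfrac c3u-a_0u^2-au^3-hu^4,\\
B&=a_0a-\tfrac{4c}3h+(a^2+2a_0h)u+3ahu^2+2h^2u^3,\\
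\kappa&=\dot b+cb-\tfrac{2c^2}3a_0 .
\end{align*}
The trigonometric polynomial $\kappa$ is not constant.

\begin{lemma}\label{labels}
(a) For each $(t_0,w)\in\C^2$ there is exactly one solution with $t\to t_0$ and $h-\kappa(t_0)\log u\to w$ as $u\to0$, $|\arg u|\le3\pi$. We call $(t_0,w)$ its label.

(b) The solutions labeled $(t_0,w)$ and $(t_0,w+2\pi i\kappa(t_0))$ are analytic continuations of each other. If $\kappa(t_0)=0$, then $y$ has a simple pole at $t_0$.

(c) There are $C_0,\delta_0>0$ such that every point with $|y|\ge C_0\ell(t)$ and $|v/y^2+1|\le\delta_0$ lies on a labeled solution. It is joined to $t_0$ along that solution by a path of length at most $2/|y|$.
\end{lemma}

\begin{proof}
(a) Put $U=\lambda u$, $H=\mu^4h$ and $\nu=\mu^4\kappa(t_0)$. Write $s=U\sigma$ and $H=m+\nu\log U$. With $t=t_0+\mu U\sigma$, the system becomes
\[
\frac{d(U\sigma)}{dU}=\frac1D,\qquad
\frac{dm}{dU}=M:=\frac{\mu^4\kappa(t)-\nu D}{UD}+\frac{\mu^5B}{D},
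\]
where
\begin{align*}
D&=1+\tfrac c3\mu U-\mu^2a_0U^2-\mu^3aU^3-HU^4,\\
\mu^5B&=\mu^5a_0a-\tfrac{4c}3\mu H+(\mu^6a^2+2\mu^2a_0H)U\\
&\quad+3\mu^3aHU^2+2H^2U^3 .
\end{align*}
Let $|\mu|\ell(t_0)\le1$ and $|\sigma|,|m|\le2$. Let $U$ range over the sector $0<|U|\le\delta$, $|\arg U|\le4\pi$, with $\delta$ small. Then $1/D-1=O(|U|)$ and $M=O(1+|\log U|)$, uniformly. The same bounds hold for their derivatives in $\sigma$ and $m$.

Hence, for one fixed $\delta<1/100$ and all $|m_0|\le1$, the radial integrals
\[
\sigma\mapsto\frac1U\int_0^U\frac{dU}D,\qquad m\mapsto m_0+\int_0^UM\,dU
\]
define a contraction on pairs of holomorphic functions bounded by $2$. Its fixed point satisfies $|\sigma-1|+|m-m_0|\le1/100$ and tends to $(1,m_0)$ as $U\to0$. It is holomorphic in $(t_0,\mu,m_0)$, also at $\mu=0$. For $|\arg\lambda|\le\pi$ its label is
\begin{equation}\label{label}
\big(t_0,\ \lambda^4m_0+\kappa(t_0)\log\lambda\big).
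\end{equation}
Every $w$ is obtained by taking $\lambda$ large. Any solution with these limits along one ray satisfies the same integral equations near $U=0$. The contraction on that ray gives uniqueness.

(b) On the ray $\arg u=2\pi$, the first solution has the same limits as the second has on $\arg u=0$, so they coincide. If $\kappa(t_0)=0$, then $t(u)$ and $h(u)$ are single-valued and bounded. They are therefore holomorphic at $u=0$, with $dt/du=1$ there.

(c) At the given point $(t_1,y,v)$ choose $\lambda=\delta y$, so that $U=\delta$. Its coordinate $H$ is
\[
H_1=\delta^{-4}\big(vu^2+1+\tfrac c3u-a_0u^2-au^3\big).
\]
Thus $|H_1|\le1/2$ if $\delta_0=\delta^4/4$ and $C_0$ is large. For large $C_0$, the map from $(t_0,m_0)$ to the value of $(t,H)$ at $U=\delta$ is within $1/10$ of the identity on $|t_0-t_1|\le1$, $|m_0|\le1$. By Brouwer's theorem it takes the value $(t_1,H_1)$. The length bound follows from $|dt/du|=1/|D|\le2$.
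\end{proof}

The lemma also applies to $(-y,-b)$ in place of $(y,b)$. We denote the corresponding function $\kappa$ by $\kappa_-$.

\subsection{Every solution branches}

\begin{lemma}\label{branch}
After possibly replacing $(y,b)$ by $(-y,-b)$, some analytic continuation of any given solution has a label with $\kappa(t_0)\ne0$.
\end{lemma}

\begin{proof}
Suppose not. Then all labels of either sign on continuations of the solution have $t_0$ in the zero set $\mathcal P$ of $\kappa\kappa_-$. This set is discrete, $T$-periodic, and contained in a horizontal strip.

\emph{An a priori bound.} At a point of any continuation put $\Lambda=\max(|y|,|v|^{1/2})$, and rescale about that point with $\lambda=\Lambda$. As $\Lambda/\ell\to\infty$, Eq.~\eqref{scaled} tends to $Y''=2Y^3$. The initial data lie in the compact set $\max(|Y|,|P|^{1/2})=1$.

Each such limit solution is a nonconstant elliptic function or has the form $\pm1/(s-s_0)$. It therefore has a pole, near which $|Y|>1$ and $P/Y^2$ is close to $-1$ or $1$. Continuous dependence, compactness and Lemma~\ref{labels}(c) now give a constant $C$ with the following property. Every point with $\Lambda\ge C\ell(t)$ is joined to the time $t_0$ of a label by a path of length at most $C/\Lambda$. Consequently
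\begin{equation}\label{bound}
\Lambda\le C\ell(t)+C/\operatorname{dist}(t,\mathcal P).
\end{equation}

\emph{The solution is meromorphic.} By Eq.~\eqref{bound} it continues along every path in $\C\setminus\mathcal P$. Take any branch in a small punctured disc about a point of $\mathcal P$, and follow it radially to the center. If $\Lambda$ does not tend to infinity, the local existence theorem extends the branch holomorphically to the center. If $\Lambda\to\infty$, it is joined within the disc to a label at the center. By Lemma~\ref{labels}(b) this is a simple pole.

In both cases one continuation is single-valued near the center. A small circle generates the fundamental group of the punctured disc, so the branch itself is single-valued. Thus $y$ is meromorphic on $\C$. Substitution in Eq.~\eqref{normal} shows that at each pole
\[
y=\pm\big[(t-t_0)^{-1}-c/6+\cdots\big].
\]
Every residue of $y^2$ is therefore $-c/3$.

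\emph{Behavior far from the real axis.} For large positive $\im t$, Eq.~\eqref{bound} and Cauchy's estimates give $y,\dot y,\ddot y=O(\ell)$. Hence $2y^3=-b_-e^{-i\omega t}+O(\ell)$. By connectedness,
\[
y=Q+y_1,\qquad Q=Ae^{-i\omega t/3},\qquad y_1=O(\ell^{-1}),
\]
for one root $A$ of $2A^3=-b_-$. Cauchy's estimates also give $\dot y_1,\ddot y_1=O(\ell^{-1})$. Equation~\eqref{normal} then yields
\[
6Q^2y_1=\big(k-\tfrac{\omega^2}9-\tfrac{ic\omega}3\big)Q+O(1),
\]
so that
\[
y^2=Q^2+\tfrac13\big(k-\tfrac{\omega^2}9\big)-\tfrac{ic\omega}9+O(\ell^{-1}).
\]
For large negative $\im t$ the same holds with $-i$ in place of $i$ and $b_+$ in place of $b_-$.

\emph{Counting poles.} Integrate $y^2$ counterclockwise around a rectangle of width $3nT$ with horizontal sides at $\im t=\pm S$. Choose its vertical sides to avoid $\mathcal P$. By Eq.~\eqref{bound}, their contribution is bounded independently of $n$. The terms $Q^2$ integrate to zero. If the rectangle contains $N_n$ poles, then
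\[
-\frac{2\pi ic}3N_n=3nT\Big(\frac{2ic\omega}9+O(e^{-\omega S/3})\Big)+O_S(1).
\]
Since $c\neq0$, this gives $N_n/n=-2+O(e^{-\omega S/3})+O_S(1/n)$. The right side is negative for large $S$ and then large $n$, which is impossible.
\end{proof}

\subsection{Transport to bounded amplitude}

Let $X(t_0,\lambda)$ be the point $(t,y,v)$ at $U=\delta$ of the solution constructed in Lemma~\ref{labels} with $m_0=1/2$. Its scaled coordinates are $(s,Y,P)=(s_X,1/\delta,P_X)$. The functions $s_X$ and $P_X$ are holomorphic in $(t_0,\mu)$ and $T$-periodic in $t_0$.

At $\mu=0$ the energy $E=P^2-Y^4$ is conserved and equals $-2m_0=-1$. Thus $Y=1/\operatorname{sl}s$, where $\operatorname{sl}$ is the lemniscatic sine. It has periods $\Omega$ and $i\Omega$ for some $\Omega>0$. Put $d=c\Omega/3$.

\begin{lemma}\label{return}
Let $t_0$ lie in a fixed horizontal strip and let $|\lambda|$ be large. Then $X$ locally parametrizes a surface transverse to the flow. For each $\zeta\in\{\pm1,\pm i\}$ there is a holomorphic return map $(t_0,\lambda)\mapsto(t_0',\lambda')$ such that $X(t_0',\lambda')$ lies on a continuation of the solution through $X(t_0,\lambda)$, and
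\[
t_0'=t_0+\Omega\zeta\mu+O(\mu^2),\qquad \lambda'=\lambda-d\zeta+O(\mu).
\]
In the coordinates $\theta=t_0+(3/c)\log\lambda$ and $\lambda$, it satisfies $\theta'=\theta+O(\mu^2)$ and has Jacobian $I+O(\mu^2)$.
\end{lemma}

\begin{proof}
For $\mu=0$, fix a path from $s_X$ to $s_X+\Omega\zeta$ that avoids the poles of $1/\operatorname{sl}$. For small $\mu$, continue Eq.~\eqref{scaled} along this path. We seek an end time $s_1$, a ratio $\varrho=\lambda'/\lambda$ and a shift $s_0=\lambda(t_0'-t_0)$ with
\begin{gather*}
Y(s_1)=\varrho/\delta,\qquad P(s_1)=\varrho^2P_X(t_0',\mu/\varrho),\\
s_1=s_0+s_X(t_0',\mu/\varrho)/\varrho .
\end{gather*}
At $\mu=0$ these equations hold with $\varrho=1$ and $s_0=\Omega\zeta$. Up to sign, their Jacobian determinant is that of the flow direction $(P,2Y^3)$ and the scaling direction $(Y,2P)$. It equals $2E\ne0$. The same determinant proves transversality.

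The implicit function theorem gives $\varrho$ and $s_0$ as holomorphic functions of $(t_0,\mu)$ near $\mu=0$. They are periodic in $t_0$, so all estimates are uniform in the strip. The variable $t_0$ enters the scaled equations only through terms with a factor $\mu^3$. Hence $\partial\varrho/\partial t_0=O(\mu^3)$.

Along the path, $E'=-2\mu cP^2+O(\mu^2)$. At $\mu=0$ we have $(YP)'=3P^2-2E$, so $\int P^2ds=\frac23E\Omega\zeta$. The energy is therefore multiplied by $1-\frac43c\Omega\zeta\mu+O(\mu^2)$. The scaled energy of $X$ at $(t_0',\mu/\varrho)$ differs from that at $(t_0,\mu)$ by $O(\mu^2)$. This factor thus equals $\varrho^4+O(\mu^2)$, and
\[
\varrho=1-d\zeta\mu+\varrho_2\mu^2+\mu^3\varrho_3(t_0,\mu),
\]
with $\varrho_2$ constant and $\varrho_3$ holomorphic. It follows that
\begin{align*}
\lambda'-\lambda&=-d\zeta+\varrho_2\mu+\mu^2\varrho_3,\\
\theta'-\theta&=\mu s_0+(3/c)\log\varrho .
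\end{align*}
The terms of order $\mu$ in the second line cancel, so it is $\mu^2$ times a holomorphic function of $(t_0,\mu)$. In the coordinates $(\theta,\lambda)$ we have $\partial_\theta=\partial_{t_0}$ and $\partial_\lambda=-\mu^2\partial_\mu-(3\mu/c)\partial_{t_0}$. Both derivatives of both lines are thus $O(\mu^2)$.
\end{proof}

The errors $O(\mu^2)$ are summable along a sequence of returns that reduces the amplitude at a steady rate. This gives the next lemma.

\begin{lemma}\label{transport}
Fix $t_*\in\C$ and $|\chi|\le\pi/4$. For some sequence $L\to\infty$ there are holomorphic maps $\Psi_L$ on the bidisc $|t_0-t_*|<1$, $|\xi|<1$ with two properties.

(a) $\Psi_L(t_0,\xi)$ is obtained from $(t_0,Le^{i\chi}+\xi)$ by return maps and a time shift by a multiple of $T$.

(b) $\Psi_L$ converges locally uniformly to a locally biholomorphic map $\Psi$ into the domain of Lemma~\ref{return}.
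\end{lemma}

\begin{proof}
Let $(\theta_0,\lambda_0)$ be the coordinates of $(t_*,Le^{i\chi})$. We work in the region
\[
|\im(\theta-\theta_0)|\le10,\quad|\arg\lambda-\chi|\le1,\quad|\lambda|\ge\Lambda_0/2 .
\]
There $|\im(t_0-t_*)|\le10+3/c$, so the constants of Lemma~\ref{return} are independent of $L$ and $\Lambda_0$. Fix $\Lambda_0$ large. Set targets $\tilde\lambda_j=(L-jd/4)e^{i\chi}$ for as long as $L-jd/4\ge\Lambda_0$. Note that $\sum_j|\tilde\lambda_j|^{-2}=O(1/\Lambda_0)$.

We choose the returns so that $|\lambda_j-\tilde\lambda_j|\le3d$. If this holds at step $j$, then $e_j=\lambda_j-\tilde\lambda_{j+1}$ satisfies $|e_j|\le13d/4$. Choose $\zeta$ within an angle $\pi/4$ of $e_j$. Then
\[
|e_j-d\zeta|^2\le|e_j|^2-\sqrt2\,d|e_j|+d^2\le7d^2 .
\]
The remainder $O(1/\Lambda_0)$ leaves the next error below $3d$. The total change of $\theta$ is $O(1/\Lambda_0)$, so this central orbit stays in the region.

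Apply the same sequence of returns to the ball of radius $2$ about $(\theta_0,\lambda_0)$. By induction, each partial composition has Jacobian
\[
\prod_j\big(I+O(|\tilde\lambda_j|^{-2})\big)=I+O(1/\Lambda_0),
\]
and its image stays within distance $4$ of the central orbit.

On the bidisc, $\theta-\theta_0=t_0-t_*+O(1/L)$ and $\lambda-\lambda_0=\xi$. For large $L$ the bidisc therefore lies in that ball. The final values of $\lambda$ and $\im t_0$ are bounded independently of $L$. After a time shift by a multiple of $T$, the resulting maps $\Psi_L$ are uniformly bounded. Montel's theorem gives a convergent subsequence. The Jacobian of its limit, from $(t_0,\xi)$ to $(\theta,\lambda)$, is $I+O(1/\Lambda_0)$ and hence invertible.
\end{proof}

\subsection{Proof of Theorem~\ref{unique}}\label{finish}

Let $\mathcal I$ be the set of entire functions of $(t,y,v)$ that are $T$-periodic in $t$ and vanish along the sample. Call a point \emph{null} if all functions in $\mathcal I$ vanish there. The null set is closed and $T$-periodic.

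The set $\mathcal I$ is closed under differentiation along Eq.~\eqref{normal}. By Taylor's theorem, the solution through a null point is null, and so are all its analytic continuations. We call a label or a pair $(t_0,\lambda)$ null if the corresponding solution is null.

\emph{Claim.} Let $\Psi$ be given by Lemma~\ref{transport} for $(t_*,\chi)$. Suppose that $|t_0-t_*|<1$, that some label $(t_0,w)$ is null, and that $i\kappa(t_0)e^{-4i\chi}$ is real and positive. Then $\Psi(t_0,\xi)$ is null for all $|\xi|<1$.

To prove this, write $\kappa=\kappa(t_0)$. By Lemma~\ref{labels}(b), all labels $(t_0,w+2\pi in\kappa)$ are null. By Eq.~\eqref{label}, the pair $(t_0,\lambda)$ is null whenever
\[
\lambda^4=2w+4\pi in\kappa-2\kappa\log\lambda .
\]
For large $n$, the fourth root of the right side is a contraction on the unit disc about $(4\pi|\kappa|n)^{1/4}e^{i\chi}$. It has a fixed point
\[
\lambda_n=(4\pi|\kappa|n)^{1/4}e^{i\chi}+o(1).
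\]
These points approach the ray of direction $\chi$, and their spacing tends to zero.

For each real $r\in(-1,1)$ we can therefore find $\xi_L\to re^{i\chi}$ such that $(t_0,Le^{i\chi}+\xi_L)$ is null. Then $\Psi_L(t_0,\xi_L)$ is null, and so is its limit $\Psi(t_0,re^{i\chi})$. For each $G\in\mathcal I$, the holomorphic function $G\circ X\circ\Psi(t_0,\cdot)$ vanishes on a diameter, hence on the whole disc. This proves the claim.

\emph{First application.} Lemma~\ref{branch} provides a null label $(t_*,w)$ with $\kappa(t_*)\neq0$. Choose $\chi$ to match the argument of $i\kappa(t_*)$. The claim gives a nonconstant holomorphic curve $\xi\mapsto(t_0(\xi),\lambda(\xi))$ of null pairs.

If $t_0(\xi)$ is constant, then $\lambda(\xi)$ is not, and we apply one more return map. The new time $t_0+\Omega\zeta\mu+O(\mu^2)$ is a nonconstant holomorphic function of $\mu$. In either case, the open mapping theorem gives a nonempty open set $\mathcal O$ of times, each of which carries a null label.

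\emph{Second application.} Choose a new $t_*\in\mathcal O$ with $\kappa(t_*)\ne0$, and the corresponding $\chi$ and $\Psi$. Since $\kappa$ is an open map, there are distinct times $t_j\to t_*$ in $\mathcal O$ with $\kappa(t_j)/\kappa(t_*)$ real and positive. The claim applies to all large $j$. For $G\in\mathcal I$ and fixed $\xi$, the zeros of $G\circ X\circ\Psi(\cdot,\xi)$ thus accumulate at $t_*$. Hence $G\circ X\circ\Psi\equiv0$.

An open piece of the surface $X$ is therefore null. By transversality, the solutions through it fill an open subset of $\C^3$. Thus $\mathcal I=\{0\}$.

For the last statement of the theorem, let $g$ be entire and vanish along the sample. Then $g(q,p,F(t))\equiv0$, and $g\equiv0$ because $F(\C)$ is open. \qed

\appendix
\section{Proof of Proposition~\ref{limits}}

(a) A periodic response $z(t)$ extends holomorphically to a strip about the real axis. If $z(t+is)$ is real, with $t$ real and $s>0$, then $\im F=0$ forces $\omega t+\phi\in\pi\mathbb Z$. Modulo the period, this leaves finitely many times $t_j$.

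Suppose $\im q(t_j+is)$ vanished identically in $s$. Then $q$ would be even about $t_j$, as $F$ is. The odd part of Eq.~\eqref{duffing} would give $c\dot q=0$, which contradicts $f\ne0$. For some small $s$, the images of the lines $\im t=\pm s$ therefore avoid $\R^3$. By compactness they avoid a tube $|\im z|<\delta_1$.

The strip $|\im t|<s$, taken modulo the period, is thus proper over this tube. By Remmert's theorem its image there is an analytic curve. The tube is convex, hence Stein, so Cartan's Theorem A gives a nonzero holomorphic $G$ vanishing on that curve \cite{gunning}. The function $G(z)\overline{G(\bar z)}$ is real on $\R^3$. Multiplying these functions over the given responses proves (a).

(b) Real polynomials of degree at most $n$ in $z$ form a space of dimension $K=\binom{n+3}3$. One of them, $G$, has $\|G\|_{\mathcal F}=1$ and vanishing first $K-1$ Chebyshev coefficients of $G(z(t))$ on $[0,\tau]$.

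The sample is holomorphic and bounded in a fixed ellipse around $[0,\tau]$. By Eq.~\eqref{point}, $G(z(t))$ is bounded there independently of $n$. Its Chebyshev coefficients therefore decay geometrically, and $|G|\le Ce^{-n^3/C}$ along the sample. Near the sample, the Lipschitz constant of $G$ is also bounded independently of $n$. Gronwall's inequality gives agreement within $\varepsilon$ when $n=\lceil C'(\log1/\varepsilon)^{1/3}\rceil$.

The monomial coefficients of $G$ are at most $C^n\max_{[-1,1]^3}|G|$. Hence
\[
1=\|G\|_{\mathcal F}\le e^{Cn\log n}\max_{[-1,1]^3}|G|,
\]
which is the stated bound.

(c) By Theorem~\ref{unique}, $\|\mathcal Kg\|_{L^2(0,\tau)}$ is a norm on polynomials of fixed degree. All norms on this finite-dimensional space are equivalent, so the result follows from Eq.~\eqref{apriori}. \qed

\end{document}
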